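\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SW}{\mathcal{SW}}
\newcommand{\ns}{\mathfrak{ns}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\low}{\mathrm{low}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Rad}{Rad}

\title{A short proof of rigidity and the fusion rules\\
for the triplet superalgebra $\SW(m)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Nakano's theorem on the $N=1$ triplet vertex operator
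superalgebra $\SW(m)$, which states that its module category is rigid and describes the
projective covers and the fusion rules. The fusion rules are bounded using two
Neveu-Schwarz singular vectors and linear algebra, with no computation involving the
triplet fields. The braiding of the generating module then satisfies a quadratic
relation, and this relation alone produces a coevaluation. No four-point function is
computed.
\end{abstract}

\section{Introduction}

The module categories of logarithmic vertex operator algebras are not semisimple, and
their rigidity has usually been proved by solving a connection problem for four-point
functions. The model for this method is the work of Tsuchiya and Wood \cite{TW} on the
triplet algebra $\mathcal{W}_p$, where the differential equation is hypergeometric.

Adamovi\'c and Milas \cite{AM1} constructed $N=1$ analogues $\SW(m)$, $m\geq1$, of the
triplet algebras. Throughout we put
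\[
p=2m+1 .
\]
They proved that $\SW(m)$ is $C_2$-cofinite and has $p$ simple modules
$X_1=\SW(m),X_2,\dots,X_p$. The tensor structure on $\SW(m)$-mod was determined by Nakano
\cite{Na}. For $1\leq s\leq p-1$, let $P_s$ be the projective cover of $X_{p-s}$. Our
purpose is to give a new proof of his three main results, for every $m\geq 1$:
\begin{itemize}
\item The tensor supercategory $\SW(m)$-mod is rigid, and duals are given by
contragredient modules (Theorem \ref{rigid}).
\item The module $X_p$ is projective, and $P_s$ has the socle layers $X_{p-s}$,
$X_s\oplus X_s$, $X_{p-s}$ (Proposition \ref{Steinberg} and Theorem \ref{proj}).
\item The fusion products of simple and projective modules are given by Proposition
\ref{fusionXX} and Theorems \ref{proj} and \ref{rings}.
\end{itemize}

In \cite{Na}, the rigidity of $X_2$ comes from the connection matrix of a fourth-order
Fuchsian equation, which is found by regularizing and deforming Dotsenko-Fateev integrals.
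The other statements use the Nahm-Gaberdiel-Kausch algorithm with the modes of the triplet
fields, a block decomposition, and a logarithmic deformation of lattice modules. Creutzig,
McRae, Orosz Hunziker and Yang \cite{CMOY} proved the rigidity of the corresponding
Neveu-Schwarz module by analytic continuation in the central charge.

General rigidity theorems are now available as well. Etingof and Penneys \cite{EP} showed
that a non-negligible object which is not rigid carries $n!$ linearly independent braids
on $n$ strands, for every $n$. In \cite{Mc2}, McRae presents a proof, which he attributes
to ChatGPT prompted by Gui, that combines their argument with a criterion from \cite{Mc1}.
It removes non-negligibility for pivotal braided r-categories with simple unit. This
theorem contains the first statement above, but it does not compute fusion products or
projective covers. The shortest route to all three statements that we know of in the
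literature is thus \cite{Mc2} followed by the computations in \cite[Section 5]{Na}.

We use none of these results. Two observations take their place. First, an intertwining
operator cannot vanish on a pair of generating vectors. This turns a space of intertwining
operators into a linear space of matrices, of size at most two, whose non-zero members are
all injective. Counting dimensions then bounds the fusion rules. Second, if the identity
of $X\otimes X$ is a linear combination of the braiding and its inverse, then every
epimorphism $X\otimes X\to\mathbf{1}$ is the evaluation of a self-duality (Lemma
\ref{skein}). The proof takes a few lines. What we take as known is the general tensor
product theory, the results of Adamovi\'c and Milas in Theorem \ref{AM}, and textbook
facts on lattice algebras and finite tensor categories.

Several ideas are borrowed. That a linear relation among braids can force rigidity is the
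idea of \cite{EP}, and that the unit object need not split off is the lesson of
\cite{Mc1,Mc2}. The proof of Lemma \ref{skein} is the familiar rotation of Kauffman's
skein relation \cite{Ka}, followed by the argument which shows that a surjective pairing
in a Morita context is bijective. Lemma \ref{Euler} is a standard singular vector
calculation (cf.\ \cite{AM1,CMOY,Na}). The use of lattice intertwining operators for lower
bounds, and of repeated multiplication by $X_2$ to reach the projective modules, follows
\cite{TW,Na}.

\vspace{3mm}
The sections are arranged in the following way. Section \ref{basic} fixes notation, and
Section \ref{abelian} states what we need from \cite{AM1,AM2}. In Section \ref{three} we
find the simple quotients of $X_s\boxtimes X_2$. In Section \ref{tensor} we prove the
self-duality of $X_2$ and deduce the main results.

\section{Basic definitions and notation}\label{basic}

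\subsection{The Neveu-Schwarz algebra}

Let $\ns$ be the Neveu-Schwarz algebra at central charge $c=\frac32-\frac{12m^2}{p}$:
\begin{gather*}
[L_k,L_l]=(k-l)L_{k+l}+\tfrac{k^3-k}{12}\delta_{k+l,0}\,c,\qquad
[L_k,G_r]=(\tfrac k2-r)G_{k+r},\\
\{G_r,G_s\}=2L_{r+s}+\tfrac13(r^2-\tfrac14)\delta_{r+s,0}\,c .
\end{gather*}
Let $\ns_+$ and $\ns_-$ be the spans of the modes of positive and negative index. A
\emph{primary vector} is a parity-homogeneous $L_0$-eigenvector killed by $\ns_+$. For an
$\ns$-module $M$ we write $M[h]$ for the generalized $L_0$-eigenspaces and put
$\overline{M}=M/\ns_-M$. The simple module of lowest weight $h$ is $L(h)$.

For integers $r\equiv s \pmod 2$ put
\begin{equation}\label{hrs}
h_{r,s}=\frac{k^2-m^2}{2p},\qquad k=\frac{rp-s}{2}.
\end{equation}
By the \emph{class} of a weight we mean its image in $\C/\frac12\Z$. Since $p$ is odd,
$h_{r,s}$ and $h_{r',s'}$ have the same class if and only if $s^2\equiv s'^2\pmod p$.

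We have $h_{2,2}=\frac{3m^2}{2p}$ and $h_{1,3}=\frac1p-\frac12$. With $\kappa=2m^2/p$, the
lowest weight vectors $v$ of the corresponding simple modules satisfy
\begin{align}
(L_{-1}^2-\kappa L_{-2}-G_{-3/2}G_{-1/2})v&=0\quad\text{in }L(h_{2,2}),\label{sing2}\\
(L_{-1}G_{-1/2}-p^{-1}G_{-3/2})v&=0\quad\text{in }L(h_{1,3}).\label{sing3}
\end{align}
Indeed, the left-hand sides are killed by $G_{1/2}$ and $G_{3/2}$, which generate $\ns_+$.

\subsection{Modules and intertwining operators}

Let $V$ be a $C_2$-cofinite $\frac12\Z_{\geq0}$-graded vertex operator superalgebra whose
odd part is its part of non-integral weight. A module means a grading-restricted
generalized supermodule. The space $\Hom$ contains both even and odd morphisms. As usual
in the supercategory $V$-mod, the symbol $\simeq$ allows the parity of direct summands to
be reversed, and multiplicities of simple modules count both parities. We use the
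following general facts \cite{HLZ,Hu,CKM,CGNS,Xu}.
\begin{enumerate}
\item[(T1)] With its even morphisms, $V$-mod is a finite abelian category and a braided
monoidal category. The unit is $V$, and the product $\boxtimes$ is right exact. There is a
universal even intertwining operator $\cY_\boxtimes$ of type $\binom{A\boxtimes B}{A\ B}$.
\item[(T2)] Let $R$ be the braiding and $\sigma$ the parity involution. The natural
automorphism $\theta=\sigma e^{2\pi iL_0}$ is a twist:
$\theta_{A\boxtimes B}=R_{B,A}R_{A,B}(\theta_A\boxtimes\theta_B)$.
\item[(T3)] The contragredient $M\mapsto M^*$ is an exact duality, and
$\Hom(A\boxtimes B,N^*)$ is naturally symmetric in $A,B,N$. On intertwining operators the
symmetries are generated by
\begin{align*}
(\Omega\cY)(b,z)a&=\pm e^{zL_{-1}}\cY(a,e^{\pi i}z)b,\\
\langle(\mathcal{A}\cY)(a,z)\psi,b\rangle
&=\pm\langle\psi,\cY(e^{zL_1}e^{\pi iL_0}z^{-2L_0}a,z^{-1})b\rangle .
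\end{align*}
\end{enumerate}
Every module is the direct sum of its submodules belonging to the various classes of
weights. On an indecomposable module $\theta$ has only one eigenvalue, so in such a module
the weight of a vector determines its parity.

The next lemma is \cite[Proposition 11.9]{DL}, stated for cyclic modules.

\begin{lemma}\label{nonzero}
Let $\cY\neq0$ be a parity-homogeneous intertwining operator of type $\binom{N}{A\ B}$. If
the parity-homogeneous vectors $a$ and $b$ generate $A$ and $B$, then $\cY(a,z)b\neq0$.
\end{lemma}

\begin{proof}
Suppose that $\cY(a,z)b=0$. For homogeneous $u\in V$ and large $n$, weak commutativity
gives $(x-z)^n\cY(a,z)Y(u,x)b=0$. Since $Y(u,x)b$ is a Laurent series in $x$, the factor
$(x-z)^n$ can be cancelled. Repeating this, we get $\cY(a,z)=0$ on $B$. By the iterate
formula, the vectors $a'$ with $\cY(a',z)=0$ form a submodule of $A$. Hence $\cY=0$.
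\end{proof}

\section{The abelian category $\SW(m)$-mod}\label{abelian}

Let $L=\Z\sqrt p$, and let $\cV_L$ be the tensor product of the lattice superalgebra of
$L$, with Heisenberg field $a(z)$, and a free fermion $b(z)$. It has the superconformal
field $G(z)=a(z)b(z)+\frac{2m}{\sqrt p}\partial b(z)$. The triplet superalgebra
$V=\SW(m)$ is the kernel of a screening operator on $\cV_L$.

For $s\in\Z/p\Z$, let $\cV_s$ be the simple $\cV_L$-module attached to the coset
$L-(s-1)m/\sqrt p$. Cosets add under fusion, so there is a non-zero parity-homogeneous
$\cV_L$-intertwining operator of type $\binom{\cV_{s+1}}{\cV_s\ \cV_2}$ \cite{DL}.

\begin{theorem}[\cite{AM1,AM2}]\label{AM}
\mbox{}
\begin{enumerate}
\item $V$ is $C_2$-cofinite. Its simple modules are $X_1=V,X_2,\dots,X_p$, and as
$\ns$-modules
\begin{equation}\label{decomp}
X_s\simeq\bigoplus_{r\geq1,\ r\equiv s\ (2)}r\,L(h_{r,s}).
\end{equation}
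\item We have $\cV_p=X_p$, and for $1\leq s\leq p-1$ there are exact sequences
\begin{equation}\label{ses}
0\to X_s\to\cV_s\to X_{p-s}\to0 .
\end{equation}
\item In the Zhu algebra $A(V)$, the generalized eigenspace of the conformal vector for
the eigenvalue $h_{1,p}$ is one-dimensional.
\end{enumerate}
\end{theorem}

We record some immediate consequences. The weights $h_{r,s}$ with $r\geq1$ and
$1\leq s\leq p$ are pairwise distinct by (\ref{hrs}). Hence each of them occurs in exactly
one of the spaces $\overline{X_1},\dots,\overline{X_p}$, on which $L_0$ is semisimple. In
particular there are even isomorphisms $X_s\to X_s^*$. The lowest weight space $X_s^\low$
has dimension one for odd $s$ and two for even $s$. We regard it also as a subspace of
$\overline{X_s}$. Since $(s+1)^2-(s-1)^2=4s$,
\begin{equation}\label{classes}
X_{s-1}\text{ and }X_{s+1}\text{ belong to different classes}\qquad(1<s<p).
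\end{equation}
Finally, (\ref{ses}) does not split for $s=1$. Indeed $V[\frac12]=0$, so a complement of
$V$ would contain $b_{-1/2}|0\rangle$, whereas
$G_{1/2}b_{-1/2}|0\rangle=-\frac{2m}{\sqrt p}|0\rangle$.

\section{Three-point correlation functions}\label{three}

\subsection{Euler equations}

Let $M$ be a $V$-module and $w\in M$ a primary vector of weight $h=h_{r,s}$. Reversing the
parity of $M$ if necessary, we assume that $w$ is even. Let $l\in\{2,3\}$ and
$v\in X_l^\low$. On $X_l$ consider the operators
\[
\phi(z)=\cY_\boxtimes(w,z),\qquad \chi(z)=\cY_\boxtimes(G_{-1/2}w,z).
\]
With $\partial=d/dz$, the commutator formula gives
\begin{equation}\label{comm}
\begin{aligned}
{[L_n,\phi]}&=\bigl(z^{n+1}\partial+(n+1)hz^n\bigr)\phi,\\
[L_n,\chi]&=\bigl(z^{n+1}\partial+(n+1)(h+\tfrac12)z^n\bigr)\chi,\\
[G_{n+1/2},\phi]&=z^{n+1}\chi,\\
\{G_{n+1/2},\chi\}&=\bigl(z^{n+1}\partial+2(n+1)hz^n\bigr)\phi .
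\end{aligned}
\end{equation}
Hence the coefficients of $\phi(z)x$ and $\chi(z)x$, for $x\in U(\ns)v$, span a graded
$\ns$-submodule $E=E(w,v)$ of $M\boxtimes X_l$. Let $f(z)$ and $g(z)$ be the series
obtained from $\phi(z)v$ and $\chi(z)v$ by projecting their coefficients to
$\overline{E}$.

\begin{lemma}\label{Euler}
The series $f$ and $g$ are finite sums, and the vectors $\xi=f(1)$ and $\eta=g(1)$
generate $\overline{E}$ over $\C[L_0]$. For $l=2$ they satisfy
\begin{align*}
(L_0-h_{r+1,s+1})(L_0-h_{r-1,s-1})\xi&=0,\\
(L_0-h_{r+1,s-1})(L_0-h_{r-1,s+1})\eta&=0,
\end{align*}
and for $l=3$ they satisfy
\[
(L_0-h_{r,s+2})(L_0-h_{r,s-2})\xi=0,\qquad (L_0-h_{r,s})\eta=0 .
\]
\end{lemma}

\begin{proof}
Modulo $\ns_-E$, the relations (\ref{comm}) remove the factors of $x\in U(\ns_-)v$ one at
a time. So the coefficients of $f$ and $g$ span $\overline{E}$. For $l=2$, apply $\phi$
and $\chi$ to (\ref{sing2}) and reduce in this way. We obtain
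\[
f''+\frac{\kappa+1}{z}f'-\frac{\kappa h}{z^2}f=0,\qquad
g''+\frac{\kappa+1}{z}g'-\frac{\kappa(h+\frac12)+2h}{z^2}g=0 .
\]
For $l=3$, applying $\chi$ and $\phi$ to (\ref{sing3}) gives
\[
f''+\frac{1}{pz}f'-\frac{2h}{pz^2}f=0,\qquad g'+\frac1{pz}g=0 .
\]
Put $D=z\partial$, and let $k$ be as in (\ref{hrs}). The four equations become
\begin{align*}
l=2:&\quad (pD+m^2)^2f=m^2k^2f, &&(pD+m^2)^2g=(m+1)^2k^2g,\\
l=3:&\quad (pD-m)^2f=k^2f, &&(pD+1)g=0 .
\end{align*}
Thus $f$ and $g$ are finite sums. If $h'$ is the weight of $v$, then (\ref{comm}) gives
$Df=(L_0-h-h')f$ and $Dg=(L_0-h-h'-\frac12)g$. So the coefficients of $f$ and $g$ lie in
$\C[L_0]\xi$ and $\C[L_0]\eta$. Substituting for $D$, we get polynomial equations in
$L_0$. Their roots are $(k'^2-m^2)/2p$, where in the four cases
\[
k'=k\pm m,\qquad k'=k\pm(m+1),\qquad k'=k\pm1,\qquad k'=k .
\]
These are the stated weights.
\end{proof}

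\subsection{Simple quotients of fusion products}

A morphism $F:M\boxtimes X_l\to X_t$ induces a map $\overline{E}\to\overline{X_t}$. The
resulting vectors $F\xi$ and $F\eta$ depend linearly on each of $F$, $w$ and $v$. We claim
that
\begin{equation}\label{key}
(F\xi,F\eta)\neq(0,0)\qquad\text{if $w$ generates $M$, $v\neq0$ and $F\neq0$.}
\end{equation}
Since $\xi$ and $\eta$ are parity-homogeneous, we may assume that $F$ is too. Then
$F(E)\neq0$ by Lemma \ref{nonzero}. By (\ref{decomp}), $F(E)$ is a direct summand of the
$\ns$-module $X_t$, so its image in $\overline{X_t}$ is non-zero. This image is generated
by $F\xi$ and $F\eta$ over $\C[L_0]$, which proves (\ref{key}).

We combine this with an elementary fact. Let $H$ be a linear space of maps
$\C^a\to\C^b$, $a\geq1$, whose non-zero members are all injective. Then
\begin{equation}\label{linalg}
H=0\ \text{ if }a>b,\qquad \dim H\leq1\ \text{ if }a=b,
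\end{equation}
the latter because a pencil of square complex matrices contains a singular one.

\begin{proposition}\label{bound}
Let $1\leq s,t\leq p$.
\begin{enumerate}
\item If $s\geq3$ is odd and $M$ is generated by a primary vector of weight $h_{1,s}$,
then $\dim\Hom(M\boxtimes X_2,X_t)\leq\delta_{|s-t|,1}$.
\item $\dim\Hom(X_s\boxtimes X_2,X_t)\leq\delta_{|s-t|,1}$.
\item $\dim\Hom(X_s\boxtimes X_3,X_s)\leq1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $w$ be the generator. For $s<p$, the roots in Lemma \ref{Euler} are
$h_{2,s\pm1}$ and $h_{0,s\mp1}=h_{1,p-s\pm1}$. They are the lowest weights of the four
distinct modules $X_{s\pm1}$ and $X_{p-s\pm1}$. For $s=p$, the equation for $\xi$ has the
double root $h_{1,1}$ and the equation for $\eta$ has the double root $h_{2,p-1}$. These
are the lowest weights of $X_1$ and $X_{p-1}$.

If $X_t$ is not among these modules, then $F\xi=F\eta=0$, so $F=0$ by (\ref{key}).
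Otherwise one of $F\xi$, $F\eta$ vanishes identically and the other lies in $X_t^\low$.
Letting $v$ vary, we attach to $F$ a linear map $X_2^\low\to X_t^\low$, which is injective
for $F\neq0$ by (\ref{key}). Now (\ref{linalg}) gives the bound $0$ for odd $t$, and the
bound $1$ for the even values $t=s\pm1$.

(2) For $s=1$ this is clear, and for odd $s\geq3$ it is a case of (1). The dimension is
symmetric in $s$ and $t$ by (T3), so we may assume that both are even. For
$w\in X_s^\low$ the roots are $h_{1,s\pm1}$ and $h_{3,s\pm1}$. They occur in
$\overline{X_{s\pm1}}$, hence not in $\overline{X_t}$. So $F=0$ by (\ref{key}).

(3) Fix $v\neq0$ and let $w$ vary in $X_s^\low$, whose weight has parameter $k\geq0$ in
(\ref{hrs}). The weights of $\overline{X_s}$ have the parameters $k,k+p,k+2p,\dots$, and
these differ from $|k\pm1|$. So $F\xi=0$ and $F\eta\in X_s^\low$. By (\ref{key}), the
endomorphism $w\mapsto F\eta$ of $X_s^\low$ is injective for $F\neq0$. Now apply
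(\ref{linalg}).
\end{proof}

\begin{lemma}\label{exist}
Equality holds in Proposition \ref{bound}(2). Moreover, $X_p\boxtimes X_2$ is not simple.
\end{lemma}

\begin{proof}
Restrict the lattice intertwining operator of type $\binom{\cV_{s+1}}{\cV_s\ \cV_2}$ to
$X_s\otimes X_2$. By Lemma \ref{nonzero} for $\cV_L$, we get a non-zero morphism
$X_s\boxtimes X_2\to\cV_{s+1}$.

For $s\leq p-2$, its composite with $\cV_{s+1}\to X_{p-s-1}$ vanishes by Proposition
\ref{bound}(2), because $p-s-1\equiv s\pmod2$. So its image is $X_{s+1}$. The same holds
for $s=p-1$, since $\cV_p=X_p$. This settles $t=s+1$, and $t=s-1$ follows by symmetry.

For $s=p$, the image is a non-zero submodule of $\cV_1$, and it is not $X_1$ by
Proposition \ref{bound}(2). Since (\ref{ses}) does not split, the image is $\cV_1$, which
has length two.
\end{proof}

\begin{lemma}\label{square}
We have $X_2\boxtimes X_2=\Gamma_1\oplus\Gamma_3$, where $\Gamma_t$ is indecomposable, has
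the quotient $X_t$, and is generated by a primary vector of weight $h_{1,t}$.
\end{lemma}

\begin{proof}
Let $t\in\{1,3\}$. By Lemma \ref{exist} there is a non-zero intertwining operator $\cY$ of
type $\binom{X_2}{X_t\ X_2}$. There are vectors $y\in L(h_{1,t})\subset X_t$,
$v\in X_2^\low$ and $v^*\in(X_2^*)^\low$ with
\[
\langle v^*,\cY(y,z)v\rangle\neq0 .
\]
For $t=1$, take $y$ to be the vacuum. For $t=3$, this is the non-vanishing of the map
$X_2^\low\to X_2^\low$ in the proof of Proposition \ref{bound}(1).

Since $L_1$ kills $v$ and $v^*$, the formulas in (T3) give
$\langle(\mathcal{A}\Omega\cY)(v,z)v^*,y\rangle\neq0$. Identify $X_2^*$ with $X_2$, put
$E=E(v,v^*)$, and let $F_t:X_2\boxtimes X_2\to X_t^*$ be the morphism defined by
$\mathcal{A}\Omega\cY$. Then $F_t(E)$ projects onto the simple summand $L(h_{1,t})^*$, so
$F_t$ is non-zero on $E[h_{1,t}]$.

By Lemma \ref{Euler}, $\overline{E}$ is spanned by at most one vector of each of the four
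distinct weights $h_{1,1},h_{3,1},h_{1,3},h_{3,3}$. Only $h_{1,t}$ and the larger weight
$h_{3,t}$ lie in the class of $h_{1,t}$. Hence $E$ has no lower weight in this class, and
$E[h_{1,t}]$ is spanned by one primary vector $u_t$, with $F_t(u_t)\neq0$.

Let $\Gamma_t$ be the $V$-submodule generated by $u_t$. By Proposition \ref{bound}(2), the
only maximal submodules of $X_2\boxtimes X_2$ are $\ker F_1$ and $\ker F_3$. Neither
contains $\Gamma_1+\Gamma_3$, so this sum is the whole module. It is direct by
(\ref{classes}). Each $\Gamma_t$ then has a unique maximal submodule, and so is
indecomposable.
\end{proof}

\section{Tensor structure on $\SW(m)$-mod}\label{tensor}

\subsection{A skein relation}

\begin{lemma}\label{skein}
Let $(\mathcal{C},\otimes,\mathbf{1})$ be a $\C$-linear abelian braided monoidal category
with bilinear, right exact tensor product. Let $e:X\otimes X\to\mathbf{1}$ be an
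epimorphism. Suppose that the braiding $R=R_{X,X}$ satisfies
\[
\alpha R+\beta R^{-1}=\id_{X\otimes X}
\]
for some $\alpha,\beta\in\C$. Then $J:=\alpha R^{-1}+\beta R$ equals $\iota\circ e$ for a
morphism $\iota:\mathbf{1}\to X\otimes X$, and $X$ is rigid and self-dual with evaluation
$e$ and coevaluation $\iota$.
\end{lemma}

\begin{proof}
We suppress associativity and unit isomorphisms. For a morphism $\varphi$, write
$\varphi_1=\varphi\otimes\id_X$ and $\varphi_2=\id_X\otimes\varphi$. Naturality of the
braiding and the hexagon axioms give $e_1R_2R_1=e_2$ and $e_2R_1R_2=e_1$, that is,
\[
e_1R_2^{\pm1}=e_2R_1^{\mp1}.
\]
Therefore
\begin{equation}\label{rot}
e_1J_2=e_2(\alpha R_1+\beta R_1^{-1})=e_2,\qquad
e_2J_1=e_1(\alpha R_2+\beta R_2^{-1})=e_1 .
\end{equation}
Computing $(\id_X\otimes e\otimes\id_X)\circ(J\otimes J)$ by each of these two identities,
we find
\[
J\otimes e=e\otimes J .
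\]
Let $j:K\to X\otimes X$ be the kernel of $e$. Then
$Jj\circ(\id_K\otimes e)=Jj\otimes e=ej\otimes J=0$. Since $\id_K\otimes e$ is an
epimorphism, $Jj=0$. Hence $J=\iota e$ for some $\iota$. Now (\ref{rot}) reads
$e_1\iota_2e_2=e_2$ and $e_2\iota_1e_1=e_1$. Cancelling the epimorphisms $e_2$ and $e_1$
gives the rigidity axioms $e_1\iota_2=\id_X=e_2\iota_1$.
\end{proof}

\subsection{Self-duality of $X_2$}

\begin{theorem}\label{selfdual}
The module $X_2$ is rigid with dual $X_2$, and $X_2\boxtimes X_2\simeq X_1\oplus X_3$.
\end{theorem}

\begin{proof}
The twist $\theta$ is a scalar on $X_2$. It acts by $\pm e^{2\pi ih_{1,t}}$ on the
generator of $\Gamma_t$, hence on all of $\Gamma_t$. These two scalars differ by
(\ref{classes}). So by (T2), the square of $R=R_{X_2,X_2}$ acts on $\Gamma_1$ and
$\Gamma_3$ by two different non-zero scalars.

The morphism $R$ preserves the class of a weight, so it preserves $\Gamma_t$. It is
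diagonalizable there, and $\Gamma_t$ is indecomposable, so it acts by a scalar
$\lambda_t$. Since $\lambda_1^2\neq\lambda_3^2$, we may write
\[
\id=\frac{R+\lambda_1\lambda_3R^{-1}}{\lambda_1+\lambda_3}.
\]
By (T3), the even isomorphisms $X_2\to X_2^*$ and $V\to V^*$ give an even epimorphism
$e:X_2\boxtimes X_2\to V$. Lemma \ref{skein} now proves the first assertion.

The morphism $J=\iota e$ is non-zero, vanishes on $\Gamma_3$, and is a scalar on
$\Gamma_1$. So $e$ is injective on $\Gamma_1$, and $\Gamma_1\simeq X_1$.

By self-duality, $\Hom(M,X_2\boxtimes X_2)\cong\Hom(M\boxtimes X_2,X_2)$. This space is
non-zero for $M=X_3$ by Lemma \ref{exist}, and has dimension at most one for $M=\Gamma_3$
by Proposition \ref{bound}(1). So the inclusion of $\Gamma_3$ is proportional to a
composite $\Gamma_3\to X_3\to X_2\boxtimes X_2$. Hence $\Gamma_3\simeq X_3$.
\end{proof}

\subsection{Fusion rules, rigidity and projective covers}

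By Theorem \ref{selfdual}, the functor $\T=-\boxtimes X_2\cong X_2\boxtimes-$ is its own
left and right adjoint. Hence it is exact and preserves projective modules. Proposition
\ref{bound}(3) gives, for $1\leq s\leq p$,
\begin{equation}\label{End}
\dim\End(\T X_s)=\dim\Hom\bigl(X_s\boxtimes(X_1\oplus X_3),X_s\bigr)\leq2 .
\end{equation}

\begin{proposition}\label{fusionXX}
For $2\leq s\leq p-1$ we have $X_2\boxtimes X_s\simeq X_{s-1}\oplus X_{s+1}$.
\end{proposition}

\begin{proof}
By Lemma \ref{exist} and adjunction, $X_{s-1}$ and $X_{s+1}$ are the simple quotients of
$\T X_s$ and also its simple submodules. By (\ref{classes}), the decomposition by classes
is $\T X_s=A_-\oplus A_+$, where $X_{s\pm1}$ is a quotient and a submodule of $A_\pm$. By
(\ref{End}), $\End(A_\pm)=\C$. So the non-zero composite $A_\pm\to X_{s\pm1}\to A_\pm$ is
invertible.
\end{proof}

The passage from simple modules to all modules is formal and well known
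(cf.\ \cite[Theorem 4.4.1]{CMY}, \cite{CMSY,EP}). We include the argument.

\begin{theorem}\label{rigid}
Every object $M$ of $\SW(m)$-{\rm mod} is rigid, with dual $M^*$.
\end{theorem}

\begin{proof}
By (T3), the module $[M,N]=(M\boxtimes N^*)^*$ represents the functor
$A\mapsto\Hom(A\boxtimes M,N)$, and $[M,V]\cong M^*$. As in any closed braided monoidal
category, $M$ is rigid if and only if the canonical morphism
$\nu_M:N\boxtimes[M,V]\to[M,N]$ is invertible for every $N$, and then its dual is $[M,V]$.

By Proposition \ref{fusionXX}, every simple module is, up to parity, a direct summand of a
tensor power of $X_2$. So it is rigid. An exact sequence $0\to M_1\to M\to M_2\to0$ gives
a commutative diagram with exact rows
\[
\begin{array}{ccccccccc}
&&N\boxtimes M_2^*&\to&N\boxtimes M^*&\to&N\boxtimes M_1^*&\to&0\\
&&\downarrow&&\downarrow&&\downarrow&&\\
0&\to&[M_2,N]&\to&[M,N]&\to&[M_1,N].&&
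\end{array}
\]
If $\nu_{M_1}$ and $\nu_{M_2}$ are invertible, so is $\nu_M$, by the snake lemma.
Induction on the length finishes the proof.
\end{proof}

Thus $\SW(m)$-mod, with its even morphisms, is a braided finite tensor category over $\C$
with a twist. Every such category has the following properties
\cite[Sections 4.4, 4.7, 6.1, 6.4 and 8.10]{EGNO}.
\begin{enumerate}
\item[(F1)] Projective objects are injective. There is an invertible object $I$ such that
the projective cover of each simple object $S$ has socle $I\otimes S$.
\item[(F2)] $\Ext^1(\mathbf{1},\mathbf{1})=0$.
\item[(F3)] The twist defines a categorical dimension $d(M)$, which is a composite
$\mathbf{1}\to M\otimes M^*\to\mathbf{1}$. It is multiplicative, and additive on exact
sequences.
\end{enumerate}

\begin{proposition}\label{Steinberg}
The projective cover of $X_s$ has socle $X_s$ for every $s$, and $X_p$ is projective.
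\end{proposition}

\begin{proof}
Since $I$ is invertible, $I$ and $\T I$ are simple. By Proposition \ref{fusionXX} and
Lemma \ref{exist}, $\T X_s$ is not simple for $s\geq2$. So $I\simeq X_1$, which proves the
first assertion.

Let $Q$ be the projective cover of $X_p$. It is generated by one vector of $Q[h_{1,p}]$.
By (\ref{hrs}), no module has a weight below $h_{1,p}=-m^2/2p$. So $Q[h_{1,p}]$ is a
cyclic $A(V)$-module, and it is one-dimensional by Theorem \ref{AM}(3). Thus $X_p$ occurs
only once in $Q$. Since it is both the top and the socle, $Q=X_p$.
\end{proof}

Recall that $P_s$ is the projective cover of $X_{p-s}$, for $1\leq s\leq p-1$.

\begin{theorem}\label{proj}
\mbox{}
\begin{enumerate}
\item We have
\begin{align*}
X_2\boxtimes X_p&\simeq P_1,\\
X_2\boxtimes P_1&\simeq P_2\oplus X_p\oplus X_p,\\
X_2\boxtimes P_s&\simeq P_{s-1}\oplus P_{s+1}\qquad(2\leq s\leq p-2),\\
X_2\boxtimes P_{p-1}&\simeq P_{p-2}\oplus X_p\oplus X_p .
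\end{align*}
\item The socle series of $P_s$ has length three, with
\[
\Soc_1\simeq X_{p-s},\qquad \Soc_2/\Soc_1\simeq X_s\oplus X_s,\qquad
P_s/\Soc_2\simeq X_{p-s}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The module $\T X_p$ is projective, and its top is $X_{p-1}$ by Lemma \ref{exist}. So
it is $P_1$. Let $n_t$ be the multiplicity of $X_t$ as a composition factor of $P_1$.
Since $X_p$ is projective and injective, $n_p=0$.

The projective cover of $X_t$ occurs in $\T P_s$ with multiplicity
$\dim\Hom(P_s,\T X_t)=[\T X_t:X_{p-s}]$. So, with the convention $P_0=P_p=0$,
\begin{equation}\label{TP}
\T P_s\simeq P_{s-1}\oplus P_{s+1}\oplus n_{p-s}X_p\qquad(1\leq s\leq p-1).
\end{equation}
It remains to compute $n_1,\dots,n_{p-1}$.

Suppose that $n_t\neq0$ for some $1<t<p-1$. Then $X_{t-1}$ and $X_{t+1}$ are composition
factors of $\T P_1$, and hence of the indecomposable module $P_2$. This contradicts
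(\ref{classes}).

Next, $n_{p-1}=\dim\End(P_1)\leq2$ by (\ref{End}). Since $P_1$ is not simple and has top
and socle $X_{p-1}$, we get $n_{p-1}=2$.

To find $n_1$ we use dimensions. Choose the parities of $X_3,\dots,X_p$ successively so
that the surjections $\T X_s\to X_{s+1}$ are even. By adjunction the embeddings
$X_s\to\T X_{s+1}$ are then even too. So $d_s=d(X_s)$ and $d_0=0$ satisfy
$d_2d_s=d_{s-1}+d_{s+1}$, and therefore
\[
d_s^2-d_{s-1}d_{s+1}=1\qquad(1\leq s\leq p-1).
\]
If $d_p\neq0$, then $V$ is a summand of the projective module $X_p\boxtimes X_p^*$, and so
is injective. This is impossible, since (\ref{ses}) does not split for $s=1$. Hence
$d_p=0$ and $d_{p-1}=\pm1$. In the indecomposable module $P_1$, all factors $X_1$ have the
same parity, and so do all factors $X_{p-1}$. Reversing parity changes $d$ at most by a
sign. Thus
\[
0=d_2d_p=d(P_1)=\pm n_1\pm n_{p-1},
\]
and $n_1=2$. Now (\ref{TP}) gives (1).

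(2) We have shown that $P_1$ has the composition factors $X_1$ and $X_{p-1}$, each twice.
By (1), Proposition \ref{fusionXX} and induction, $P_s$ has the composition factors $X_s$
and $X_{p-s}$, each twice. Its top and its socle are both $X_{p-s}$. So it suffices to
show that $P_s$ has a filtration with three semisimple layers.

For $s=1$, the module $\Rad P_1/\Soc P_1$ has two factors $X_1$ of the same parity, so it
is semisimple by (F2). If $P_s$ has such a filtration, then so does $\T P_s$, because $\T$
is exact and $\T X_s$ and $\T X_{p-s}$ are semisimple. For $s\leq p-2$, the direct summand
$P_{s+1}$ of $\T P_s$ inherits it.
\end{proof}

\subsection{Fusion rings}

Let $P(\SW(m))$ be the free abelian group on the classes $[X_s]$ and $[P_s]$, which has
rank $2p-1$. It is a subgroup of the split Grothendieck ring of $\SW(m)$-mod. Let
$K(\SW(m))$ be the Grothendieck ring, which has rank $p$. In both, a module is identified
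with its parity reversal. Define $U_n\in\Z[x]$ by $U_{-1}=0$, $U_0=1$ and
$U_{n+1}=xU_n-U_{n-1}$.

\begin{theorem}\label{rings}
The group $P(\SW(m))$ is closed under fusion products, and $x\mapsto[X_2]$ induces ring
isomorphisms
\begin{align*}
\Z[x]/\langle U_{4m+1}-2U_{2m}\rangle&\cong P(\SW(m)),\\
\Z[x]/\langle U_{2m+1}-U_{2m-1}-2\rangle&\cong K(\SW(m)).
\end{align*}
Under them, $[X_s]$ corresponds to $U_{s-1}$ and $[P_s]$ to $U_{2m+s}+U_{2m-s}$.
\end{theorem}

\begin{proof}
The formulas for $[X_s]$ and $[P_s]$ follow by induction from Proposition \ref{fusionXX}
and Theorem \ref{proj}(1). The same results show that $P(\SW(m))$ is stable under
multiplication by $[X_2]$. So it is the subring generated by $[X_2]$.

The formula for $X_2\boxtimes P_{p-1}$ gives the relation $U_{4m+1}=2U_{2m}$. In
$K(\SW(m))$, the equality $[P_1]=2[X_1]+2[X_{p-1}]$ gives $U_{2m+1}=U_{2m-1}+2$. Both maps
are therefore well-defined surjections between free abelian groups of the same finite
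rank, and so they are isomorphisms.
\end{proof}

By the Krull-Schmidt theorem, the first isomorphism determines the fusion product of any
two simple or projective modules.

\end{document}
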